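\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\GL}{GL}
\newcommand{\dg}{\operatorname{\widehat{\deg}}}
\newcommand{\mua}{\widehat{\mu}}
\newcommand{\mumax}{\widehat{\mu}_{\mathrm{max}}}
\newcommand{\muabs}{\widehat{\mu}_{\mathrm{abs}}}
\newcommand{\A}{\mathbf{A}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\ii}{\mathbf{i}}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lemma}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem*{propA}{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newtheorem{rema}[theo]{Remark}

\begin{document}

\title{Slopes of symmetric powers and reduced flags}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11G50 (11H06, 14G40, 14H60)}
\keywords{Hermitian adelic bundle, maximal slope, symmetric power, reduced flag}

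\begin{abstract}
A theorem of Bost and Gaudron states that, for a hermitian adelic bundle of dimension $n$ over a number field, the maximal slope of the $\ell$-th symmetric power exceeds $\ell$ times the maximal slope of the bundle by at most $2\ell n\log n$. We give a short proof, with the smaller error $\ell n\log2$, which uses neither Zhang's theorem on successive minima nor invariant theory. Over a function field the same proof gives an equality for the maximal slopes taken over the algebraic closure. We determine when this equality descends to the ground field, which it does not always do.
\\[.2cm]
\textsc{R\'esum\'e.} Nous donnons une preuve \'el\'ementaire du th\'eor\`eme de Bost et Gaudron sur la pente maximale des puissances sym\'etriques, fond\'ee sur le principe des tiroirs et la factorisation des formes binaires. Nous en corrigeons l'\'enonc\'e en caract\'eristique positive.
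\end{abstract}

\maketitle

\section{Introduction}

This text gives an elementary proof of the estimate for symmetric powers in \'E.~Gaudron's theory of adelic slopes. In the slope method, the derivatives of order $\ell$ of an auxiliary section lie in the $\ell$-th symmetric power of a cotangent space. One therefore needs a bound for the maximal slope of $S^\ell(E)$ which is linear in $\ell$ and independent of the ground field. For a hermitian adelic bundle $E$ of dimension $n$ over a number field, Th\'eor\`eme~7.1 of \cite{Ga} provides
\begin{equation}\label{source}
0\le\mumax(S^\ell(E))-\ell\mumax(E)\le2\ell n\log n .
\end{equation}
The bound is attributed to J.-B.~Bost in \cite{GR}. We prove it with $\frac\ell2\log\frac{4^n-1}{3}$ on the right, a quantity which is at most $\ell n\log2$ and at most $\ell n\log n$ (Theorem~\ref{main}).

The earlier proofs that we know rest on one of two substantial theories. The first is S.~Zhang's theory of arithmetic ampleness \cite{Zh}. It gives the absolute Siegel lemma with which $E$ is compared, in \cite{Ga}, to a direct sum of lines. The more elementary Siegel lemma of D.~Roy \& J.L.~Thunder \cite{RT}, inserted in that comparison, gives an error of order $\ell n^2$ and so does not yield \eqref{source}. Zhang's theorem also underlies the work of Gaudron \& R\'emond \cite{GR}, who lower the error to $2\ell\log n$, and F.~Balla\"y's determination of the limit of $\mumax(S^\ell(E))/\ell$ \cite{Ba} likewise uses arithmetic intersection theory. The second is geometric invariant theory, with which H.~Chen \cite{Ch} bounded the maximal slope of a tensor product. Along this line, Chen \& Yuan \cite{CY} have recently proved Bost's conjecture that the maximal slope is additive under tensor products. Since $S^\ell(E)$ is a quotient of $E^{\otimes\ell}$, passing from such results to \eqref{source} requires in addition a control of the denominators created by symmetrisation, as in \cite{GR}.

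Our proof replaces the basis of small height by a \emph{flag}. A flag of $E$ induces a flag of monomials in $S^\ell(E)$ whose degrees are given by an exact formula. No comparison map has to be estimated, and only the largest degree of the flag matters. It is then enough that the degree should rise by a bounded amount from one step of the flag to the next. This condition concerns only subquotients of dimension two, and it holds for any flag that is almost extremal. In dimension two, Minkowski's first theorem gives a binary form of small height, and one of its linear factors is the line we need.

The ingredients are classical. Lemma~\ref{plane} is the two-dimensional case of the theorem of Roy \& Thunder, with a cruder constant, and the idea of factoring a small binary form is theirs. The exchange argument of Proposition~\ref{reduced} is Hermite's reduction, written with the potential of Lenstra, Lenstra \& Lov\'asz \cite{LLL}. Filtering a symmetric power by monomials is a standard device; see \cite{CM} for an adelic instance. What we contribute is their combination, which makes an absolute Siegel lemma in dimension $n$ unnecessary. All of them are proved below. We take for granted only the basic theory of ad\`eles \cite{We} and the linear algebra recalled in \S\,\ref{bundles}.

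For function fields, Th\'eor\`eme~7.1 of \cite{Ga}, in the version dated 1~February 2007, asserts that $\mumax(S^\ell(E))=\ell\mumax(E)$. \emph{In this generality the assertion is false.} Its proof uses the invariance of $\mumax$ under finite extensions, which can fail for inseparable ones, and a known bundle on the Fermat quartic gives a counterexample (see the appendix). We prove the equality for all $E$ when maximal slopes are taken over the algebraic closure. We also show that the original equality holds for all $\ell$ exactly when $\mumax(E)$ is invariant under finite extensions. We have not consulted the errata to \cite{Ga} mentioned in \cite{CY}, and claim no priority for this correction.

\tableofcontents

\section{Preliminaries}

\subsection{Global fields}
Let $k$ be a finite extension of $k_0=\mathbf{Q}$ or of $k_0=\F_p(T)$. We put $\delta:=1$ in the first case and $\delta:=0$ in the second. Finite extensions $K$ of $k$ are taken in a fixed algebraic closure. For a place $v$ of $K$, let $\C_v$ be the completion of an algebraic closure of $K_v$. Its absolute value $|\cdot|_v$ extends the usual normalised one on $k_0$. We write $D:=[K:k_0]$ and $n_v:=[K_v:(k_0)_v]$, and $|t|_\A:=\prod_v|t_v|_v^{n_v}$ for the module of an id\`ele $t$. The weights $n_v/D$ of the archimedean places have sum $\delta$. In a finite extension of $K$, the weights of the places above $v$ have sum $n_v/D$.

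\subsection{Hermitian adelic bundles}\label{bundles}
Let $|\cdot|_{2,v}$ be the usual hermitian norm on $\C_v^n$ if $v$ is archimedean, and the maximum norm otherwise.

\begin{defi}
A \emph{hermitian adelic bundle} over $K$, or simply a \emph{bundle}, is a $K$-vector space $E$ of finite dimension $n$ with a norm on each $E\otimes\C_v$, such that in some $K$-basis of $E$ one has $\|x\|_v=|A_vx|_{2,v}$ for a matrix $A\in\GL_n(K_\A)$. Its \emph{degree}, its \emph{slope} (if $n\geq1$) and the \emph{height} of a vector $x\ne0$ are
\[
\dg E:=-\frac1D\log|\det A|_\A,\qquad
\mua(E):=\frac{\dg E}{n},\qquad
h(x):=\frac1D\sum_vn_v\log\|x\|_v .
\]
\end{defi}

This is the form in which hermitian bundles are used in \cite{Ga}; see also \cite[\S\,2.1]{GR}. Our degrees and slopes are the \emph{normalised} ones of \cite{Ga}. The same matrix defines a bundle $E_{K'}$ over any finite extension $K'$, with the same degree and heights.

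Subspaces and quotients, with the restricted and quotient norms, are again bundles. A line $Kx$ has degree $-h(x)$. Taking determinants gives two rules.
\begin{enumerate}
\item[(a)] If $F\subseteq E$, then $\dg E=\dg F+\dg(E/F)$.
\item[(b)] If a linear bijection $F\to G$ increases no norm, then $\dg F\le\dg G$.
\end{enumerate}

A \emph{flag} of $E$ is a chain $0=E_0\subset\dots\subset E_n=E$ with $\dim E_j=j$. Its \emph{degrees} are the numbers $d_j:=\dg(E_j/E_{j-1})$. Choose a basis $(e_j)$ such that $e_1,\dots,e_j$ span $E_j$. At each place $v$ it has an \emph{orthogonalisation}, that is, an orthogonal basis $(f_{j,v})$ of $E\otimes\C_v$ with $f_{j,v}-e_j\in E_{j-1}\otimes\C_v$. This is the Gram--Schmidt process, or the Iwasawa decomposition of $A_v$. At an ultrametric place, orthogonality means that $\|\sum a_jf_{j,v}\|_v=\max\|a_jf_{j,v}\|_v$. For any orthogonalisation, the class of $e_j$ in $E_j/E_{j-1}$ has norm $\|f_{j,v}\|_v$, so that
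\begin{equation}\label{GS}
d_j=-\frac1D\sum_vn_v\log\|f_{j,v}\|_v .
\end{equation}

The symmetric power $S^\ell(E)$ carries the quotient norms of $E^{\otimes\ell}$. Explicitly, let $(f_j)$ be an orthogonal basis of $E\otimes\C_v$. The monomials $f^\ii=f_1^{i_1}\cdots f_n^{i_n}$ with $|\ii|:=i_1+\dots+i_n=\ell$ are orthogonal, and, with $\ii!:=i_1!\cdots i_n!$,
\begin{equation}\label{norm}
\|f^\ii\|_v=\prod_j\|f_j\|_v^{i_j}\times
\begin{cases}(\ii!/\ell!)^{1/2}&\text{if $v$ is archimedean,}\\ 1&\text{otherwise.}\end{cases}
\end{equation}
In particular, for $F\subseteq E$ the inclusion $S^\ell(F)\subseteq S^\ell(E)$ is isometric.

\subsection{Extension of scalars}
\begin{defi}
Let $E\neq0$ be a bundle over $k$. Its \emph{maximal slope} and its \emph{absolute maximal slope} are
\[
\mumax(E):=\sup_{0\ne F\subseteq E}\mua(F),\qquad
\muabs(E):=\sup_{K/k\text{ finite}}\mumax(E_K).
\]
\end{defi}

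Clearly $\mumax(E)\le\muabs(E)$, and Lemma~\ref{flag} will show that both are finite. The following fact is well known (see \cite[Proposition~A.2]{Bo}).

\begin{lemma}\label{galois}
If $K/k$ is finite and separable, then $\mumax(E_K)=\mumax(E)$. In particular $\muabs=\mumax$ over a number field.
\end{lemma}

\begin{proof}
We may assume that $K/k$ is Galois. Let $t$ be the slope of a nonzero subspace of $E_K$, and let $F$ have least dimension among the nonzero subspaces of slope $\ge t$. By (a), every nonzero quotient of $F$ has slope $\ge t$. The same holds for each conjugate $F'$ of $F$, since conjugation permutes the places and preserves degrees. For any subspace $W$, apply (b) to $F'/(F'\cap W)\to(W+F')/W$. It shows that $\dg W-t\dim W$ does not decrease when $W$ is replaced by $W+F'$. Starting from $W=0$, we find that the sum of all the conjugates has slope $\ge t$. This sum is defined over $k$, so $\mumax(E)\ge t$.
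\end{proof}

\subsection{Minkowski's first theorem}
A crude form, with an unspecified dependence on the field, is enough.

\begin{lemma}\label{minkowski}
There is a constant $c_K$ such that every bundle $E$ of dimension $N\ge1$ over $K$ contains a vector $x\ne0$ with $h(x)\le-\mua(E)+\frac12\log N+c_K$.
\end{lemma}

\begin{proof}
Normalise the Haar measure of $K_\A$ so that $K_\A/K$ has volume $1$. Let $b$ be the volume of $B:=\{z\in K_\A\,;\ |z_v|_v\le1\text{ for all }v\}$, and fix an id\`ele $\tau$ with $|\tau|_\A>1$. Some integral power $t$ of $\tau$ satisfies $1<b|t|_\A e^{D\mua(E)}\le|\tau|_\A$. If $A$ is a matrix defining $E$, the set $tA^{-1}B^N$ has volume $(b|t|_\A e^{D\mua(E)})^N>1$. Two of its points therefore differ by a nonzero $x\in K^N$. We have $\|x\|_v\le2\sqrt N|t_v|_v$ at the archimedean places and $\|x\|_v\le|t_v|_v$ at the others. Hence $c_K:=\log2+\frac1D\log(|\tau|_\A/b)$ is suitable.
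\end{proof}

\section{Maximal slopes of symmetric powers}

This section is devoted to the following statement.

\begin{theo}\label{main}
Let $E$ be a hermitian adelic bundle of dimension $n\ge1$ over $k$, and let $\ell\ge0$ be an integer.
\begin{enumerate}
\item[1)] If $k$ is a function field, then $\muabs(S^\ell(E))=\ell\muabs(E)$. If moreover $\muabs(E)=\mumax(E)$, then $\mumax(S^\ell(E))=\ell\mumax(E)$.
\item[2)] If $k$ is a number field, then
\[
0\le\mumax(S^\ell(E))-\ell\mumax(E)\le\frac\ell2\log\frac{4^n-1}3\le\ell n\log n .
\]
\end{enumerate}
\end{theo}

We first show what an arbitrary flag gives, and then construct a good one.

\subsection{The flag of monomials}

\begin{lemma}\label{flag}
If $E_K$ has a flag of degrees $d_1,\dots,d_n$, then $\muabs(E)\le\max_jd_j$.
\end{lemma}

\begin{proof}
Let $V$ be a subspace defined over a finite extension, which we may take to be $K$ after enlarging $K$. Each nonzero quotient $(V\cap E_j)/(V\cap E_{j-1})$ maps bijectively to $E_j/E_{j-1}$ without increasing norms, so it has degree at most $d_j$ by (b). There are $\dim V$ such quotients, and their degrees add up to $\dg V$ by (a).
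\end{proof}

\begin{lemma}\label{monomials}
If $E$ has a flag of degrees $d_1,\dots,d_n$, then $S^\ell(E)$ has a flag of degrees
\[
d_\ii=\sum_{j=1}^ni_jd_j+\frac\delta2\log\frac{\ell!}{\ii!}\qquad(|\ii|=\ell).
\]
In particular $\mua(S^\ell(E))\ge\ell\mua(E)$.
\end{lemma}

\begin{proof}
Take a basis $(e_j)$ adapted to the flag. Order the monomials $e^\ii$ by increasing weight $\sum_jj\,i_j$, breaking ties arbitrarily. This ordered basis defines a flag of $S^\ell(E)$. If $(f_j)$ is an orthogonalisation of $(e_j)$ at $v$, then $f^\ii-e^\ii$ is a combination of monomials of smaller weight. Thus $(f^\ii)$ is an orthogonalisation of $(e^\ii)$, and the formula follows from \eqref{GS} and \eqref{norm}. The slope of $S^\ell(E)$ is the mean of the $d_\ii$. By symmetry each $i_j$ has mean $\ell/n$, and $\ell!/\ii!\ge1$; this gives the last assertion.
\end{proof}

\subsection{Reduced flags}

\begin{lemma}\label{plane}
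Let $G$ be a bundle of dimension $2$ over $K$. As $L$ runs over the lines of $G_{K'}$, and $K'$ over the finite extensions of $K$, we have
\[
\sup_L\dg L\ge\mua(G)-\delta\log2 .
\]
\end{lemma}

\begin{proof}
Let $m\ge1$. By Lemmas~\ref{minkowski} and~\ref{monomials}, there is a nonzero $P\in S^m(G)$ with
\[
h(P)\le-m\mua(G)+\tfrac12\log(m+1)+c_K .
\]
Being a binary form, $P$ factors as $x_1\cdots x_m$ with $x_j\in G_{K'}$ for some $K'$. At an ultrametric place of $K'$, Gauss's lemma gives $\prod_j\|x_j\|_v=\|P\|_v$. At an archimedean place, take an orthonormal basis $(X,Y)$ and write $x_j=\alpha_jX+\beta_jY$ and $P=\sum_ra_rX^rY^{m-r}$, so that $\|P\|_v^2=\sum_r|a_r|^2/\binom mr$. Jensen's formula and the Cauchy--Schwarz inequality give
\[
\prod_j\max\{|\alpha_j|,|\beta_j|\}
=\exp\int_0^1\log|P(e^{2\pi i\theta},1)|\,\mathrm{d}\theta
\le\sum_r|a_r|\le2^{m/2}\|P\|_v ,
\]
whence $\prod_j\|x_j\|_v\le2^m\|P\|_v$. Summing over the places, we get $\sum_jh(x_j)\le h(P)+\delta m\log2$. One of the lines $K'x_j$ therefore has degree at least
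\[
\mua(G)-\delta\log2-\frac{\frac12\log(m+1)+c_K}{m}.
\]
It remains to let $m$ tend to infinity.
\end{proof}

\begin{prop}\label{reduced}
Let $\varepsilon>0$ and $\eta:=\delta\log2+\varepsilon$. Over some finite extension $K$, the bundle $E_K$ has a flag whose degrees satisfy $d_{j+1}\le d_j+2\eta$ for $1\le j<n$.
\end{prop}

\begin{proof}
Consider all flags over all finite extensions of $k$. The sum $\sum_j\dg E_j$ is bounded above, since $\dg E_j\le j\muabs(E)$. Choose a flag, over a field $K$, for which this sum is within $\varepsilon$ of its supremum.

Fix $j<n$ and let $G:=E_{j+1}/E_{j-1}$. Given a line $L$ of $G_{K'}$, replace $E_j$ by the preimage of $L$. This yields a flag over $K'$ and, by (a), changes the sum by $\dg L-d_j$. Hence $\dg L\le d_j+\varepsilon$ for every $L$. Lemma~\ref{plane} now gives $\frac12(d_j+d_{j+1})-\delta\log2\le d_j+\varepsilon$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
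For $0\ne F\subseteq E$, Lemma~\ref{monomials} gives $\ell\mua(F)\le\mua(S^\ell(F))\le\mumax(S^\ell(E))$. The same holds over every finite extension, so
\begin{equation}\label{lower}
\ell\mumax(E)\le\mumax(S^\ell(E))\quad\text{and}\quad\ell\muabs(E)\le\muabs(S^\ell(E)).
\end{equation}

For the upper bounds, take the flag of Proposition~\ref{reduced}. We have $d_j\le d_r+2(j-r)\eta$ for $r\le j$. Averaging over $r=1,\dots,j$ gives
\[
d_j\le\mua(E_j)+(j-1)\eta\le\muabs(E)+\delta(j-1)\log2+n\varepsilon .
\]
By Lemmas~\ref{flag} and~\ref{monomials}, $\muabs(S^\ell(E))\le\max_\ii d_\ii$.

If $k$ is a function field, then $d_\ii\le\ell(\muabs(E)+n\varepsilon)$. Letting $\varepsilon\to0$, we obtain $\mumax(S^\ell(E))\le\muabs(S^\ell(E))\le\ell\muabs(E)$. Together with \eqref{lower}, this proves~1).

If $k$ is a number field, then $e^{2d_\ii}$ is one term of the multinomial expansion of $(\sum_je^{2d_j})^\ell$. Therefore
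\begin{equation}\label{upper}
\muabs(S^\ell(E))\le\frac\ell2\log\sum_{j=1}^ne^{2d_j}
\le\ell\bigl(\muabs(E)+n\varepsilon\bigr)+\frac\ell2\log\sum_{j=1}^n4^{j-1}.
\end{equation}
Let $\varepsilon\to0$ and replace $\muabs$ by $\mumax$ (Lemma~\ref{galois}). Finally, $\frac12\log\frac{4^n-1}3$ vanishes for $n=1$ and is less than $n\log2\le n\log n$ for $n\ge2$. This proves~2).
\end{proof}

\begin{rema}
For large $n$, the error in 2) is larger than the $2\ell\log n$ of \cite{GR}. If one admits Zhang's theorem, as is done there, flags recover that bound too. In the form of \cite[\S\,3]{GR}, this theorem implies that a bundle $F$ of dimension $j$ over a number field has, over a finite extension, a nonzero vector of height at most $-\mua(F)+\frac12\log j+\varepsilon$. Starting from $E_n=E$, apply it to the dual of $E_j$, whose slope is $-\mua(E_j)$, and let $E_{j-1}$ be the kernel of the linear form $\varphi$ so obtained. Then $d_j=h(\varphi)\le\mumax(E)+\frac12\log j+\varepsilon$. The first inequality of \eqref{upper}, which holds for any flag, gives
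\[
\mumax(S^\ell(E))-\ell\mumax(E)\le\frac\ell2\log\frac{n(n+1)}2\le\ell\log n .
\]
\end{rema}

\section{The case of function fields}

The additional hypothesis in part 1) of the theorem cannot be weakened.

\begin{prop}
Let $E\ne0$ be a bundle over a function field $k$. The equality $\mumax(S^\ell(E))=\ell\mumax(E)$ holds for all $\ell$ if and only if $\muabs(E)=\mumax(E)$.
\end{prop}

\begin{proof}
Sufficiency is part of Theorem~\ref{main}. Suppose that $\muabs(E)>\mumax(E)$. For the flag of Proposition~\ref{reduced}, Lemma~\ref{flag} gives $\muabs(E)\le d_1+2n\varepsilon$. If $\varepsilon$ is small, a generator $x$ of $E_1$ thus satisfies $-h(x)>\mumax(E)$. Write $x=\sum x_je_j$ in a $k$-basis of $E$. For a large power $q$ of the characteristic, $x^q=\sum x_j^qe_j^q$ is defined over a separable extension of $k$. Its height is $qh(x)$ by \eqref{norm}. Lemma~\ref{galois} then gives $\mumax(S^q(E))\ge-qh(x)>q\mumax(E)$.
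\end{proof}

\begin{rema}
The condition always holds if $k$ has genus $0$ or $1$. Indeed, bundles over $k$ are vector bundles on the corresponding curve. In genus at most $1$, Frobenius pull-back preserves semistability \cite[Theorem~2.1]{MR}, hence the Harder--Narasimhan filtration. So $\mumax$ is unchanged by the extensions $k^{1/q}/k$. Every finite extension of $k$ is separable over some $k^{1/q}$, and Lemma~\ref{galois} applies.
\end{rema}

\section*{Appendix}

Here is the counterexample announced in the introduction. The bundle is a known example of a semistable bundle destabilised by Frobenius; see \cite[Example~3.1]{BK}.

\begin{propA}
Let $k=\F_3(x,y)$ with $x^4+y^4+1=0$, and $k_0=\F_3(x)$. Let $E$ be the plane $xa_1+ya_2+a_3=0$ in $(k^3,|\cdot|_2)$. Then
\[
\mumax(E)=-\tfrac12\log3\qquad\text{and}\qquad\mumax(S^3(E))\ge-\log3>3\mumax(E).
\]
\end{propA}

\begin{proof}
The field $k$ is that of a smooth plane quartic. It has genus $3$ and constant field $\F_3$, and $D=4$. For $t\in k\setminus\F_3$, counting the poles of $t$ gives
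\[
h(t,1)=\tfrac14[k:\F_3(t)]\log3\ge\tfrac12\log3,
\]
because $k$ is not rational. Since $|y|_v\le\max\{1,|x|_v\}$ for all $v$, we have $h(x,y,1)=h(x,1)=\log3$.

Let $(e_1,e_2,e_3)$ be the canonical basis of $k^3$. The class of $e_3$ in $k^3/E$ has norm $|(x,y,1)|_{2,v}^{-1}$, so $\dg(k^3/E)=\log3$ and $\mua(E)=-\frac12\log3$. As $x,y,1$ are linearly independent over $\F_3$, every nonzero $a\in E$ has two coordinates whose ratio $t$ is not constant. Hence $h(a)\ge h(t,1)\geq\frac12\log3$, and $\mumax(E)=-\frac12\log3$.

On the other hand, $e_1-xe_3$ and $e_2-ye_3$ belong to $E$. Thus $S^3(E)$ contains
\[
x(e_1-xe_3)^3+y(e_2-ye_3)^3=xe_1^3+ye_2^3+e_3^3,
\]
whose height is $h(x,y,1)=\log3$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Ba} F.~Balla\"y. Successive minima and asymptotic slopes in Arakelov geometry. \emph{Compos. Math.}, 157:1302--1339, 2021.

\bibitem{Bo} J.-B.~Bost. P\'eriodes et isog\'enies des vari\'et\'es ab\'eliennes sur les corps de nombres (d'apr\`es D.~Masser et G.~W\"ustholz). \emph{Ast\'erisque}, 237:115--161, 1996.

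\bibitem{BK} H.~Brenner and A.~Kaid. An explicit example of Frobenius periodicity. arXiv:1011.4186.

\bibitem{Ch} H.~Chen. Maximal slope of tensor product of Hermitian vector bundles. \emph{J. Algebraic Geom.}, 18:575--603, 2009.

\bibitem{CM} H.~Chen and A.~Moriwaki. Hilbert--Samuel formula and positivity over adelic curves. arXiv:2207.02033.

\bibitem{CY} H.~Chen and Y.~Yuan. On the tensor product of semistable Hermitian adelic vector bundles over an adelic curve. arXiv:2611.28474.

\bibitem{Ga} \'E.~Gaudron. Pentes des fibr\'es vectoriels ad\'eliques sur un corps global. \emph{Rend. Sem. Mat. Univ. Padova}, 119:21--95, 2008. arXiv:math/0605408.

\bibitem{GR} \'E.~Gaudron and G.~R\'emond. Minima, pentes et alg\`ebre tensorielle. \emph{Israel J. Math.}, 195:565--591, 2013. arXiv:1109.2812.

\bibitem{LLL} A.K.~Lenstra, H.W.~Lenstra, Jr. and L.~Lov\'asz. Factoring polynomials with rational coefficients. \emph{Math. Ann.}, 261:515--534, 1982.

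\bibitem{MR} V.B.~Mehta and A.~Ramanathan. Homogeneous bundles in characteristic $p$. In \emph{Algebraic geometry, open problems (Ravello, 1982)}, Lecture Notes in Math. 997, pages 315--320. Springer, 1983.

\bibitem{RT} D.~Roy and J.L.~Thunder. An absolute Siegel's lemma. \emph{J. Reine Angew. Math.}, 476:1--26, 1996.

\bibitem{We} A.~Weil. \emph{Basic number theory}. Classics in Mathematics. Springer, 1995.

\bibitem{Zh} S.~Zhang. Positive line bundles on arithmetic varieties. \emph{J. Amer. Math. Soc.}, 8:187--221, 1995.

\end{thebibliography}

\end{document}
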